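\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\DS}{\D(\Sn_3)}
\newcommand{\FK}{\mathcal{FK}}
\newcommand{\BV}{\mathfrak{B}}
\newcommand{\oV}{\overline{V}}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lsp}{\Lambda_{sp}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fM}{\mathsf{M}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\fX}{\mathsf{X}}
\newcommand{\fY}{\mathsf{Y}}
\newcommand{\fZ}{\mathsf{Z}}
\newcommand{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\ch}{ch}
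\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Tensor products over the double of $\FK_3$]{On the tensor products of simple modules over the Drinfeld double of the Fomin--Kirillov algebra $\FK_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pogorelsky and Vay decomposed all tensor products of two simple modules over the Drinfeld double of $\FK_3\#\ku\Sn_3$. We give a short proof of their theorem, including the gradings and the socle series of the summands. Adjunction and one small computation in the tensor cube of a three-dimensional space replace the matrices of the simple modules and the submodule lattices of the Verma modules. We also correct two of the formulas for the projective products.
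\end{abstract}

\maketitle

\section{Introduction}

Over a non-semisimple Hopf algebra, the composition factors of a tensor product are usually much easier to find than its indecomposable summands. The summands are known for quantum $\mathfrak{sl}_2$ at a root of unity \cite{Su,KS} and for the doubles of the Taft algebras \cite{EGST,CMS}. In those cases a product of two simple modules has only simple and projective summands.

Pogorelsky and Vay \cite{PV} discovered that this fails for the Drinfeld double $\D$ of $\FK_3\#\ku\Sn_3$, where $\FK_3$ is the $12$-dimensional Fomin--Kirillov algebra \cite{FK,MS}. They decomposed every product of two simple $\D$-modules and found three new indecomposable modules $\fA$, $\fB$, $\fC$. Their proof, the only one we know, tabulates the action of the generators on bases of the simple modules. It then follows explicit vectors through each product, using the submodule lattices of the Verma modules from \cite{PV2}. Here we show that the characters of the simple modules suffice. Characters are also the information now available for the next example, attached to the tetrahedron rack \cite{FGI}.

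The \emph{weights} are the eight simple modules over the double $\DS$ of $\ku\Sn_3$. They form a set $\Lambda$, which also indexes the simple $\D$-modules $\fL_\lambda$; see Table \ref{tab:weights}. Those with $\lambda\in\Lsp=\{s,\sigma_+,\tau_1,\tau_2\}$ are projective. We abbreviate
\[
\one=\fL_\e,\qquad \fE=\fL_\rho,\qquad \fF=\fL_{\tau_0},\qquad \fT=\fL_{\sigma_-},\qquad \fL_\pi=\fL_{\tau_1}\oplus\fL_{\tau_2}.
\]

\begin{table}[ht]
\begin{tabular}{r|cccccccc}
$\lambda$ & $\e$ & $s$ & $\rho$ & $\sigma_+$ & $\sigma_-$ & $\tau_0$ & $\tau_1$ & $\tau_2$\\ \hline
name in \cite{PV} & $(e,+)$ & $(e,-)$ & $(e,\rho)$ & $(\sigma,+)$ & $(\sigma,-)$ & $(\tau,0)$ & $(\tau,1)$ & $(\tau,2)$\\
$\dim\lambda$ & 1&1&2&3&3&2&2&2\\
$\dim\fL_\lambda$ & 1&12&7&36&10&7&24&24\\
$d_\lambda$ & 0&2&1&2&1&1&2&2
\end{tabular}
\medskip
\caption{Weights and simple modules.}\label{tab:weights}
\end{table}

We grade $\fL_\lambda$ so that its degrees run from $-d_\lambda$ to $d_\lambda$. The variable $t$ acts as the shift of grading and $q=t+t^{-1}$. For example, $q\fE=\fE[1]\oplus\fE[-1]$ and $(q^2-1)\one=\one[2]\oplus\one\oplus\one[-2]$.

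\begin{theorem}[Pogorelsky--Vay]\label{thm:main}
There are isomorphisms of graded $\D$-modules
\begin{align*}
\fE\ot\fF&\simeq\fL_\pi\oplus\one, & \fE\ot\fE&\simeq\fL_s\oplus\fB, & \fT\ot\fE&\simeq\fL_{\sigma_+}\oplus\fC,\\
\fT\ot\fT&\simeq\fL_\pi\oplus\one\oplus\fA, & \fF\ot\fF&\simeq\fL_s\oplus\fB^*, & \fT\ot\fF&\simeq\fL_{\sigma_+}\oplus\fC^*.
\end{align*}
The modules $\fA\simeq\fA^*$, $\fB$ and $\fC$ are indecomposable, and their socle series have the three layers shown in Table \ref{tab:layers}. The products with a projective simple factor are given by Propositions \ref{prop:pp} and \ref{prop:ps}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
 & socle & middle layer & head\\ \hline
$\fA$ & $\fT$ & $(q^2-1)\one\oplus q\fE\oplus q\fF$ & $\fT$\\
$\fB$ & $\fT$ & $(q^2-1)\one\oplus q\fE$ & $\fT$\\
$\fC$ & $\fF$ & $q\fT$ & $\fF$
\end{tabular}
\medskip
\caption{Socle series of $\fA$, $\fB$ and $\fC$.}\label{tab:layers}
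\end{table}

This covers all pairs, since $\one$ is the unit and the tensor product is commutative. To recover the gradings of \cite{PV}, shift $\fL_\lambda$ and its projective cover $\fP_\lambda$ by $-d_\lambda$, and shift $\fA,\fB,\fC$ by $-2$. Two formulas of \cite{PV} need correction; see Remark \ref{rem:corrections}.

The idea of the proof is as follows. In each of $\fA$, $\fB$, $\fC$, one graded composition factor occurs twice. If the other factors are neither submodules nor quotients, then the repeated factor must be both the socle and the head. For $\fB$, adjunction reduces this condition to the decomposition of $\fE\ot\fF$, which can be read from characters. For $\fA$ and $\fC$, it reduces to one common statement: neither $\fE$ nor $\fF$ embeds in $\fT\ot\fT$. That statement only concerns the $\DS$-module $\sigma_-^{\ot3}$. The commutation relations between the positive and negative parts of $\D$ never appear.

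Like \cite{PV}, we start from the characters of the simple modules \cite{PV2} and the projectivity of simple Verma modules \cite{V}. No result of \cite{PV} is assumed, but we borrow two of its techniques. One is to find composition factors from graded characters, and the other is to view the action of the generators as a map of $\DS$-modules. The arguments with duals and projective covers are standard in tensor categories; see \cite[\S\S2.10, 4.7, 6.1]{EGNO}.

Section \ref{sec:prelim} lists the known facts that we use, and Section \ref{sec:ext} contains two lemmas on extensions. We treat the non-projective products in Section \ref{sec:tensor} and the projective ones in Section \ref{sec:proj}.

\section{Preliminaries}\label{sec:prelim}

The field $\ku$ is algebraically closed of characteristic zero, and all modules are finite-dimensional.

\subsection{Weights}
A $\DS$-module is a representation of $\Sn_3$ with an $\Sn_3$-grading compatible with conjugation. These modules are semisimple, and a simple one is given by a conjugacy class and an irreducible representation of the centralizer.
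\begin{itemize}
\item $\e$, $s$, $\rho$ are the trivial, sign and two-dimensional representations, placed over the identity.
\item $\sigma_\pm$ lies over the transpositions, and each transposition acts by $\pm1$ on its own component.
\item $\tau_i$ lies over the $3$-cycles, and each $3$-cycle acts by $\zeta^i$ on its own component. Here $\zeta$ is a fixed primitive cube root of unity.
\end{itemize}
The Grothendieck ring $K=\Z\Lambda$ is commutative with unit $\e$. Put
\[
\gamma=\rho+\tau_0,\qquad \pi=\tau_1+\tau_2,\qquad \Sigma=\sigma_++\sigma_-.
\]
For any ordering $\alpha,\alpha',\alpha'',\alpha'''$ of $\rho,\tau_0,\tau_1,\tau_2$, the fusion rules are \cite[\S2.5]{BSW}
\begin{equation}\label{eq:fusion}
\begin{gathered}
s^2=\e,\qquad s\alpha=\alpha,\qquad s\sigma_\pm=\sigma_\mp,\qquad \alpha\sigma_\pm=\Sigma,\\
\alpha^2=\e+s+\alpha,\qquad \alpha\alpha'=\alpha''+\alpha''',\\
\sigma_\pm^2=\e+\gamma+\pi,\qquad \sigma_+\sigma_-=s+\gamma+\pi.
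\end{gathered}
\end{equation}
In particular every weight is self-dual.

\subsection{The Drinfeld double}\label{subsec:double}
We need the following properties of $\D$; see \cite[\S\S2--4]{PV2} and \cite[\S2]{V}.
\begin{enumerate}[label=(\alph*)]
\item $\D$ is a $\Z$-graded Hopf algebra. It is generated by the Hopf subalgebra $\DS$ in degree $0$ and by subspaces $V$ and $\oV$ in degrees $-1$ and $1$. Under the adjoint action of $\DS$, both $V$ and $\oV$ are isomorphic to $\sigma_-$. Hence, for a $\D$-module $\fN$, the actions $V\ot\fN\to\fN$ and $\oV\ot\fN\to\fN$ are $\DS$-linear.
\item $V$ and $\oV$ generate Nichols algebras $\BV(V)$ and $\BV(\oV)$. Their components of lengths $0,\dots,4$ are $\e,\sigma_-,\pi,\sigma_-,\e$. The elements of $\BV(V)$ killed on the left by $V$ are its integrals, and they form the line $\BV^4(V)$. The same holds for $\oV$.
\item Multiplication identifies $\D$ with $\BV(V)\ot\DS\ot\BV(\oV)$, and also with the product in the reverse order.
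\item $\Delta(x)\in x\ot1+\DS\ot V$ for $x\in V$, and $\Delta(y)\in y\ot1+\DS\ot\oV$ for $y\in\oV$.
\end{enumerate}

\subsection{Graded modules and duality}
For a graded module $\fN=\bigoplus_i\fN(i)$ we set $\fN[k](i)=\fN(i-k)$ and $\fN^*(i)=\fN(-i)^*$. We write $\Hom$ for all $\D$-linear maps and $\Hom^0$ for those of degree zero. Thus $\Hom(\fX,\fY)=\bigoplus_k\Hom^0(\fX[k],\fY)$. The $R$-matrix of $\D$ has degree zero, so $\fX\ot\fY\simeq\fY\ot\fX$ as graded modules.

The square of the antipode of $\BV(V)\#\ku\Sn_3$ is $1$ on $\Sn_3$ and $-1$ on $V$. It is therefore $(-1)^{\deg}$ on this Hopf algebra, on its dual, and on $\D$. Consequently
\begin{equation}\label{eq:pivot}
j:\fN\longrightarrow\fN^{**},\qquad n\longmapsto(-1)^{\deg n}n,
\end{equation}
is an isomorphism of graded modules. The usual adjunctions then read
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(\fX\ot\fY,\fZ)&\simeq\Hom(\fX,\fZ\ot\fY^*),\\
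\Hom(\fX,\fZ\ot\fY)&\simeq\Hom(\fX\ot\fY^*,\fZ),
\end{aligned}
\end{equation}
and likewise for $\Hom^0$. As over any finite-dimensional Hopf algebra, projective modules are injective, and their tensor products with arbitrary modules are projective. In particular a projective composition factor is a direct summand.

\subsection{Verma modules and simple modules}
The \emph{character} of a graded module is $\ch\fN=\sum_i[\fN(i)]\,t^i\in K[t,t^{-1}]$. It is multiplicative, and duality acts on it by $t\mapsto t^{-1}$.

Place a weight $\lambda$ in degree $2$, let $\oV$ act on it by zero, and induce to $\D$. This gives the Verma module $\fM_\lambda=\BV(V)\ot\lambda$, with
\[
\ch\fM_\lambda=\beta\lambda,\qquad \beta=t^2+\sigma_-t+\pi+\sigma_-t^{-1}+t^{-2}.
\]
We quote the following results.
\begin{enumerate}[label=(\roman*)]
\item $\fM_\lambda$ has a simple graded head, a shift of which is $\fL_\lambda$. Every simple $\D$-module is isomorphic to exactly one $\fL_\lambda$ \cite[Theorem 3]{PV2}.
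\item For $\lambda\in\Lsp$, the module $\fM_\lambda=\fL_\lambda$ is simple \cite[Theorem 6]{PV2} and therefore projective \cite[Corollary 17]{V}.
\item $\one$ is the trivial module, and by \cite[\S1.1 and \S4]{PV2}
\begin{equation}\label{eq:chars}
\begin{gathered}
\ch\fE=\rho t+\sigma_++\tau_0t^{-1},\qquad \ch\fF=\tau_0t+\sigma_++\rho t^{-1},\\
\ch\fT=\sigma_-t+\pi+\sigma_-t^{-1}.
\end{gathered}
\end{equation}
\end{enumerate}

By \S\ref{subsec:double}(c), a simple module is generated over $\BV(V)$ by its top component and over $\BV(\oV)$ by its bottom component. This also recovers the degrees in \eqref{eq:chars} from the ungraded list in \cite[\S1.1]{PV2}. Indeed, consecutive components lie over permutations of opposite parity, and $\fT$ is self-dual because no other simple module has dimension $10$.

The leading terms show that the $\ch\fL_\lambda$ are linearly independent over $\Z[t,t^{-1}]$. So the character of a graded module $\fN$ determines the multiplicities $[\fN:\fL_\lambda[k]]$ of its graded composition factors. In particular $\fE^*\simeq\fF$, and the other six simple modules are self-dual. Since all simple modules are graded, the Jacobson radical of $\D$ is a graded ideal. Hence socles and radicals of graded modules are graded.

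\section{Extensions of simple modules}\label{sec:ext}

The first lemma will give the middle layers in Table \ref{tab:layers}. It also follows from \cite[Lemma 3.1]{PV}, whose proof uses the submodule lattices of the Verma modules. We only use that a proper quotient of a Verma module loses its bottom component, an observation found in \cite[\S2]{V}.

\begin{lemma}\label{le:middle}
Let $\fH$ be a graded module with pairwise non-isomorphic graded composition factors. Suppose that they all lie in $\{\fE[\pm1],\fF[\pm1]\}\cup\{\one[k]:k\in\Z\}$, or that they all lie in $\{\fT[\pm1]\}$. Then $\fH$ is semisimple.
\end{lemma}

\begin{proof}
In the first case $\sigma_-$ is not a weight of $\fH$. Now $\sigma_-\e=\sigma_-$, and $\e$ occurs in $\sigma_-\kappa$ only for the weight $\kappa=\sigma_-$. So $V$ and $\oV$ kill the $\e$-isotypic component of $\fH$ and preserve the sum of the other isotypic components. Thus the factors $\one[k]$ split off.

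In both cases we may therefore assume that every factor is of the form $\fX[1]$, in degrees $2,1,0$, or of the form $\fX[-1]$, in degrees $0,-1,-2$. As the factors are distinct, it is enough to embed each of them in $\fH$.

Given a factor $\fX[1]$, choose a weight $\kappa\subset\fH(2)$ isomorphic to $\fX(1)$. Since $\oV\kappa=0$, the submodule $\fU=\D\kappa$ is a quotient of $\fM_\kappa$. This quotient is proper, because $\fM_\kappa(1)=\sigma_-\ot\kappa$ has a weight that $\fH$ lacks: $\sigma_-$ in the first case and $\e$ in the second.

The lowest nonzero component of the kernel is killed by $V$. By \S\ref{subsec:double}(b) it lies in the simple $\DS$-module $\BV^4(V)\ot\kappa=\fM_\kappa(-2)$, and so equals it. Hence $\fU(-2)=0$, and every composition factor of $\fU$ reaches degree $2$. Since $\fU(2)=\kappa$ is a single weight, $\fU\simeq\fX[1]$.

For a factor $\fX[-1]$, exchange $V$ with $\oV$ and reverse the degrees.
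\end{proof}

The second lemma holds over any finite-dimensional algebra and ignores gradings.

\begin{lemma}\label{le:twice}
Let a simple module $\fX$ occur exactly twice as a composition factor of a module $\fN$ of length at least $3$. Suppose that every simple submodule and every simple quotient of $\fN$ is isomorphic to $\fX$. Then $\fN$ is indecomposable,
\[
\soc\fN\simeq\fX\simeq\fN/\rad\fN\qquad\text{and}\qquad\soc\fN\subset\rad\fN.
\]
If $\rad\fN/\soc\fN$ is semisimple, then $0\subset\soc\fN\subset\rad\fN\subset\fN$ is the socle series.
\end{lemma}

\begin{proof}
The socle and the head are sums of copies of $\fX$. Since $\fN$ has another composition factor, $\fN/\soc\fN$ and $\rad\fN$ are nonzero. The former has $\fX$ as a quotient, which leaves only one copy for the socle. So the socle is simple and $\fN$ is indecomposable. The nonzero submodule $\rad\fN$ contains the socle, which leaves only one copy for the head.

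Finally, $\fN/\soc\fN$ has a simple head and is not simple, so it is not semisimple. If its maximal submodule $\rad\fN/\soc\fN$ is semisimple, that submodule is therefore its socle.
\end{proof}

\section{The products of non-projective simple modules}\label{sec:tensor}

\subsection{Composition factors and the product $\fE\ot\fF$}
We begin, as in \cite[\S4]{PV}, by multiplying characters.

\begin{lemma}\label{le:products}
In $K[t,t^{-1}]$ we have
\begin{align*}
\ch(\fE\ot\fF)&=\ch\fL_\pi+1,\\
\ch(\fT\ot\fT)&=\ch\fL_\pi+2\ch\fT+q^2+q\ch\fE+q\ch\fF,\\
\ch(\fE\ot\fE)&=\ch\fL_s+2\ch\fT+(q^2-1)+q\ch\fE,\\
\ch(\fT\ot\fE)&=\ch\fL_{\sigma_+}+2\ch\fF+q\ch\fT.
\end{align*}
\end{lemma}

\begin{proof}
Every term is fixed by the ring automorphism that exchanges $t$ with $t^{-1}$ and $\rho$ with $\tau_0$. So it suffices to compare the coefficients of $t^2$, $t$ and $1$. By \eqref{eq:fusion} and \eqref{eq:chars} they are as follows.
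\[
\begin{array}{c|c|c|c}
 & t^2 & t & 1\\ \hline
\fE\ot\fF & \pi & 2\Sigma & 3\e+2s+2\gamma+\pi\\
\fT\ot\fT & \e+\gamma+\pi & 4\Sigma & 4\e+2s+4\gamma+3\pi\\
\fL_\pi & \pi & 2\Sigma & 2\e+2s+2\gamma+\pi\\ \hline
\fE\ot\fE & \e+s+\rho & 2\Sigma & \e+\gamma+3\pi\\
\fL_s & s & \sigma_+ & \pi\\ \hline
\fT\ot\fE & \Sigma & s+\rho+3\tau_0+2\pi & 4\Sigma\\
\fL_{\sigma_+} & \sigma_+ & s+\gamma+\pi & 2\Sigma
\end{array}
\]
In each block, subtract the last row from the others and compare with \eqref{eq:chars}.
\end{proof}

Projective factors split off, so the first identity gives the following.

\begin{prop}\label{prop:EF}
$\fE\ot\fF\simeq\fL_\pi\oplus\one$ as graded modules.\qed
\end{prop}

\subsection{The product $\fT\ot\fT$}

\begin{prop}\label{prop:A}
$\fT\ot\fT\simeq\fL_\pi\oplus\one\oplus\fA$ as graded modules, where $\fA$ is self-dual and indecomposable, with the socle series in Table \ref{tab:layers}.
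\end{prop}

We need two lemmas. The first is our only computation in coordinates. The module $\sigma_-\ot\sigma_-$ is multiplicity-free, so we may regard its weights as subspaces. Put $Q=\e\oplus\rho\oplus\tau_0\subset\sigma_-\ot\sigma_-$.

\begin{lemma}\label{le:cube}
For $\alpha\in\{\rho,\tau_0\}$ we have $(Q\ot\sigma_-)\cap(\sigma_-\ot\alpha)=0$ in $\sigma_-^{\ot3}$.
\end{lemma}

\begin{proof}
The weight $\sigma_-$ has a basis $v_a$ indexed by the transpositions, where $v_a$ lies over $a$ and $gv_a=\operatorname{sgn}(g)v_{gag^{-1}}$. Hence $\e\oplus\rho$ is spanned by the $v_a\ot v_a$, and $\rho$ consists of the combinations whose coefficients add up to zero. The weight $\tau_0$ is spanned by the two sums $\sum_{ab=g}v_a\ot v_b$ with $g$ a $3$-cycle.

Let $w=\sum w_{xyz}\,v_x\ot v_y\ot v_z$ lie in the intersection, and let $a,b,c$ be the three transpositions in any order. Since $ab=bc=ca$, the condition $w\in Q\ot\sigma_-$ gives
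\[
w_{abz}=w_{bcz}=w_{caz}\qquad\text{for all }z.
\]

If $\alpha=\rho$, then $w_{xyz}=0$ for $y\neq z$. So $w_{abb}=w_{bcb}=0$. It follows that $w_{aaa}=-w_{abb}-w_{acc}=0$, and $w=0$.

If $\alpha=\tau_0$, then $w_{xyz}$ depends only on $x$ and the product $yz$, and it vanishes for $y=z$. So $w_{aba}=w_{caa}=0$, and likewise $w_{aca}=0$. As $ba$ and $ca$ are the two $3$-cycles, $w=0$.
\end{proof}

\begin{lemma}\label{le:key}
$\Hom(\fX,\fT\ot\fT)=0=\Hom(\fT\ot\fT,\fX)$ for $\fX\in\{\fE,\fF\}$.
\end{lemma}

\begin{proof}
Since $\fT\ot\fT$ is self-dual and $\fE^*\simeq\fF$, it is enough to prove the first equality. Suppose that $\fX[k]\subset\fT\ot\fT$. By Lemma \ref{le:products}, $k=\pm1$.

Let $k=1$, and identify both $V$ and $\fT(1)$ with $\sigma_-$. The top component of $\fX[1]$ is a weight $\alpha\in\{\rho,\tau_0\}$ inside $\fT(1)\ot\fT(1)$. The next component is $\sigma_+$, so $\dim V\alpha\leq3$.

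The action $m:V\ot\fT(1)\to\fT(0)\simeq\tau_1\oplus\tau_2$ is surjective and $\DS$-linear. Its kernel is therefore $Q$. By \S\ref{subsec:double}(d), the action of $V$ on $\fT(1)\ot\fT(1)$, followed by the projection onto $\fT(0)\ot\fT(1)$, is $m\ot\mathrm{id}$. This map has kernel $Q\ot\sigma_-$, so it is injective on $V\ot\alpha$ by Lemma \ref{le:cube}. Thus $\dim V\alpha=6$, a contradiction.

For $k=-1$, apply the same argument to $\oV$, $\fT(-1)$ and the bottom component of $\fX[-1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Coevaluation, the map \eqref{eq:pivot} and evaluation give graded morphisms
\[
\one\longrightarrow\fT\ot\fT^*\xrightarrow{\ j\ot\mathrm{id}\ }\fT^{**}\ot\fT^*\longrightarrow\one.
\]
Their composite is the trace of $j$, which is $-3+4-3\neq0$. So $\one$ is a summand of $\fT\ot\fT$, and Lemma \ref{le:products} gives $\fT\ot\fT\simeq\fL_\pi\oplus\one\oplus\fA$ with
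\[
\ch\fA=2\ch\fT+(q^2-1)+q\ch\fE+q\ch\fF.
\]
By the Krull--Schmidt theorem, $\fA^*\simeq\fA$.

By \eqref{eq:adj}, both $\Hom(\one,\fT\ot\fT)$ and $\Hom(\fT\ot\fT,\one)$ are isomorphic to $\Hom(\fT,\fT)=\ku$. The summand $\one$ accounts for them, so $\one$ is neither a submodule nor a quotient of $\fA$. The same is true of $\fE$ and $\fF$ by Lemma \ref{le:key}. Hence Lemma \ref{le:twice} applies with $\fX=\fT$, and $\rad\fA/\soc\fA$ is semisimple by Lemma \ref{le:middle}.
\end{proof}

\subsection{The product $\fE\ot\fE$}

\begin{prop}\label{prop:B}
$\fE\ot\fE\simeq\fL_s\oplus\fB$ as graded modules, where $\fB$ is indecomposable, with the socle series in Table \ref{tab:layers}.
\end{prop}

\begin{proof}
By Lemma \ref{le:products}, $\fL_s$ has a graded complement $\fB$ with character $2\ch\fT+(q^2-1)+q\ch\fE$. By \eqref{eq:adj} and Proposition \ref{prop:EF},
\begin{align*}
\Hom(\one,\fE\ot\fE)&\simeq\Hom(\fF,\fE)=0, & \Hom(\fE,\fE\ot\fE)&\simeq\Hom(\fE\ot\fF,\fE)=0,\\
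\Hom(\fE\ot\fE,\one)&\simeq\Hom(\fE,\fF)=0, & \Hom(\fE\ot\fE,\fE)&\simeq\Hom(\fE,\fE\ot\fF)=0.
\end{align*}
Now apply Lemma \ref{le:twice} with $\fX=\fT$, and Lemma \ref{le:middle}.
\end{proof}

\subsection{The product $\fT\ot\fE$}

\begin{prop}\label{prop:C}
$\fT\ot\fE\simeq\fL_{\sigma_+}\oplus\fC$ as graded modules, where $\fC$ is indecomposable, with the socle series in Table \ref{tab:layers}.
\end{prop}

\begin{proof}
By Lemma \ref{le:products}, $\fL_{\sigma_+}$ has a graded complement $\fC$ with character $2\ch\fF+q\ch\fT$. By \eqref{eq:adj} and Lemma \ref{le:key},
\[
\Hom(\fT,\fE\ot\fT)\simeq\Hom(\fT\ot\fT,\fE)=0,\qquad \Hom(\fE\ot\fT,\fT)\simeq\Hom(\fE,\fT\ot\fT)=0.
\]
Now apply Lemma \ref{le:twice} with $\fX=\fF$, and Lemma \ref{le:middle}.
\end{proof}

\subsection{The dual products}
Taking duals in Propositions \ref{prop:B} and \ref{prop:C} gives the last two of the six isomorphisms in Theorem \ref{thm:main}.

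\begin{prop}\label{prop:duals}
$\fF\ot\fF\simeq\fL_s\oplus\fB^*$ and $\fT\ot\fF\simeq\fL_{\sigma_+}\oplus\fC^*$ as graded modules.\qed
\end{prop}

\section{The projective products}\label{sec:proj}

The multiplicity of $\fP_\nu[k]$ as a summand of a graded projective module $\fP$ is $\dim\Hom^0(\fP,\fL_\nu[k])$. Adjunction turns this number into one that we already know, so the characters of the $\fP_\nu$ are not needed.

\begin{lemma}\label{le:mult}
Let $\lambda\in\Lsp$ and let $\fY$ be a graded module.
\begin{enumerate}[label=(\roman*)]
\item For $\nu\in\Lambda$, the multiplicity of $\fP_\nu[k]$ in $\fL_\lambda\ot\fY$ is $[\fL_\nu[k]\ot\fY^*:\fL_\lambda]$.
\item For $\nu\in\Lsp$, the number $[\fL_\lambda\ot\fY:\fL_\nu[k]]$ is the coefficient of $\nu t^k$ in $\lambda\ch\fY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Hom^0(\fL_\lambda\ot\fY,\fL_\nu[k])\simeq\Hom^0(\fL_\lambda,\fL_\nu[k]\ot\fY^*)$, and $\fL_\lambda$ is simple and projective.

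(ii) Write $\lambda\ch\fY=\sum c_{\kappa,l}\,\kappa t^l$. Multiplying by $\beta$ gives $\ch(\fL_\lambda\ot\fY)=\sum c_{\kappa,l}\ch\fM_\kappa[l]$. The module $\fM_\kappa[l]$ is indecomposable. So it has the projective composition factor $\fL_\nu[k]$ only when it equals $\fL_\nu[k]$, that is, when $(\kappa,l)=(\nu,k)$.
\end{proof}

\subsection{Two projective factors}
For a $\DS$-module $N$ placed in degree zero, let $\Ind(N)=\D\ot_{\DS}N$. It is projective because $\DS$ is semisimple. The first assertion below is a case of Vay's description of the products of projective modules \cite[Theorem 21]{V}; we include a direct proof.

\begin{prop}\label{prop:pp}
For $\lambda,\mu\in\Lsp$ we have $\fL_\lambda\ot\fL_\mu\simeq\Ind(\lambda\ot\mu)$ as graded modules. The indecomposable summands are given by \eqref{eq:fusion} and the following list, where $i=1,2$.
\begin{align*}
\Ind(\e)&\simeq\fP_\e\oplus\fL_\pi,\\
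\Ind(s)&\simeq(q^2-2)\fL_s\oplus q\fL_{\sigma_+}\oplus\fL_\pi,\\
\Ind(\rho)&\simeq\fP_\rho[-1]\oplus\fP_{\tau_0}[1]\oplus q\fL_{\sigma_+}\oplus\fL_\pi,\\
\Ind(\tau_0)&\simeq\fP_{\tau_0}[-1]\oplus\fP_\rho[1]\oplus q\fL_{\sigma_+}\oplus\fL_\pi,\\
\Ind(\tau_i)&\simeq\fP_{\sigma_-}\oplus\fL_s\oplus q\fL_{\sigma_+}\oplus(q^2-1)\fL_{\tau_i},\\
\Ind(\sigma_-)&\simeq q\fP_{\sigma_-}\oplus2\fL_{\sigma_+}\oplus q\fL_\pi,\\
\Ind(\sigma_+)&\simeq\fP_\rho\oplus\fP_{\tau_0}\oplus q\fL_s\oplus q^2\fL_{\sigma_+}\oplus q\fL_\pi.
\end{align*}
\end{prop}

\begin{proof}
By Frobenius reciprocity, the multiplicity of $\fP_\nu[k]$ in $\Ind(N)$ is
\begin{equation}\label{eq:frob}
\dim\Hom_{\DS}\bigl(N,\fL_\nu(-k)\bigr).
\end{equation}
Since $\fL_\mu$ is self-dual, its multiplicity in $\fL_\lambda\ot\fL_\mu$ is $[\fL_\mu\ot\fL_\nu[k]:\fL_\lambda]$ by Lemma \ref{le:mult}(i). By Lemma \ref{le:mult}(ii), this is the multiplicity of $\lambda$ in $\mu\ot\fL_\nu(-k)$. As $\mu$ is self-dual, it equals \eqref{eq:frob} for $N=\lambda\ot\mu$. This proves the first assertion.

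The list is read from \eqref{eq:frob}, \eqref{eq:chars} and
\begin{align*}
\ch\fL_s&=\beta s=(q^2-2)s+q\sigma_++\pi,\\
\ch\fL_{\sigma_+}&=\beta\sigma_+=q^2\sigma_++2\sigma_-+q(s+\gamma+\pi),\\
\ch\fL_{\tau_i}&=\beta\tau_i=(q^2-1)\tau_i+q\Sigma+\e+s+\gamma.\qedhere
\end{align*}
\end{proof}

\subsection{One projective factor}

\begin{prop}\label{prop:ps}
For $\{i,j\}=\{1,2\}$ there are isomorphisms of graded modules
\begin{align*}
\fL_s\ot\fE&\simeq\fP_{\tau_0},\\
\fL_s\ot\fF&\simeq\fP_\rho,\\
\fL_s\ot\fT&\simeq q\fL_{\sigma_+}\oplus\fL_\pi,\\
\fL_{\tau_i}\ot\fE&\simeq\fP_\rho\oplus q\fL_{\tau_j}\oplus\fL_{\sigma_+},\\
\fL_{\tau_i}\ot\fF&\simeq\fP_{\tau_0}\oplus q\fL_{\tau_j}\oplus\fL_{\sigma_+},\\
\fL_{\tau_i}\ot\fT&\simeq\fP_{\sigma_-}\oplus\fL_s\oplus\fL_{\tau_i}\oplus q\fL_{\sigma_+},\\
\fL_{\sigma_+}\ot\fE\simeq\fL_{\sigma_+}\ot\fF&\simeq\fP_{\sigma_-}\oplus q\fL_{\sigma_+}\oplus\fL_\pi,\\
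\fL_{\sigma_+}\ot\fT&\simeq\fP_\rho\oplus\fP_{\tau_0}\oplus q\fL_s\oplus q\fL_\pi\oplus2\fL_{\sigma_+}.
\end{align*}
\end{prop}

\begin{proof}
Consider the products of two of $\one,\fE,\fF,\fT$. By Section \ref{sec:tensor}, their projective composition factors are the following, each occurring once and without shift:
\begin{itemize}
\item $\fL_s$, in $\fE\ot\fE$ and $\fF\ot\fF$;
\item $\fL_{\tau_1}$ and $\fL_{\tau_2}$, in $\fE\ot\fF$ and $\fT\ot\fT$;
\item $\fL_{\sigma_+}$, in $\fT\ot\fE$ and $\fT\ot\fF$.
\end{itemize}
By Lemma \ref{le:mult}(i), this gives the summands $\fP_\nu$ with $\nu\notin\Lsp$. By Lemma \ref{le:mult}(ii), the simple summands correspond to the terms in $s,\sigma_+,\tau_1,\tau_2$ of
\begin{align*}
s\ch\fE&=\rho t+\sigma_-+\tau_0t^{-1}, & s\ch\fT&=q\sigma_++\pi,\\
\tau_i\ch\fE&=q\tau_j+\Sigma+\tau_0t+\rho t^{-1}, & \tau_i\ch\fT&=q\Sigma+\e+s+\gamma+\tau_i,\\
\sigma_+\ch\fE&=q\Sigma+\e+\gamma+\pi, & \sigma_+\ch\fT&=q(s+\gamma+\pi)+2\Sigma.
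\end{align*}
For $\fF$, replace $t$ by $t^{-1}$ in the left column.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:corrections}
Two of these formulas differ from those in the arXiv version of \cite{PV}. In the notation used there, with $\{i,j\}=\{1,2\}$, the changes are as follows.
\begin{enumerate}[label=(\roman*)]
\item In $\fL(\tau,i)\ot\fL(\sigma,-)$, the summand $\fL(\sigma,-)$ must be $\fP(\sigma,-)$, since the product is projective. Also, $\fL(\tau,j)$ must be $\fL(\tau,i)$.
\item In $\Ind(\tau,i)$, the summand $\fP(\tau,j)[2]$ must be $(1+t^2+t^4)\fP(\tau,i)$. The printed summands have total dimension $240$, whereas $\dim\Ind(\tau,i)=288$.
\end{enumerate}
The choice between $i$ and $j$ is governed by the rule $\tau_i^2=\e+s+\tau_i$. To check it, let $g$ be a $3$-cycle. The component of $\tau_i\ot\tau_i$ over $g$ is the tensor square of the component of $\tau_i$ over $g^{-1}$, so $g$ acts on it by $\zeta^{-2i}=\zeta^i$.
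\end{remark}

\end{document}
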